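# The optimal error term for heights on GIT quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the height on a GIT quotient of a polarised arithmetic variety. For products of classical groups we determine the optimal error term: it is the normalised height of a projective space or of a quadric. This extends Maculan's explicit lower bound from tensor representations to all hermitian representations. For tensor representations we sharpen the bound he conjectured, and we compute the lowest height in many cases. For an arbitrary semi-simple group we place the optimal error term between two explicit quantities.

## 0. Introduction

A semi-stable point has height bounded below in terms of the slopes of the bundles on which the group acts. Bost [Bos] and Zhang [Zha2] established this for Chow forms, and Gasbarri [Gas] for all representations of $\mathrm{GL}_n$, with a constant that is not explicit.

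Maculan [Mac] explained these inequalities through his Fundamental Formula, which extends a formula of Burnol [Bur]. The constant in them is the lowest height $h_{\min}$ on the quotient. Improving on Chen [Che], he bounded $h_{\min}$ for tensor products of standard representations and their duals. His error term is $\frac{|b|}{2n}\log n!$ for each factor $\mathrm{GL}_n$ acting with weight $b$, when $n\ge3$, and he conjectured that it can be dropped.

Chen and Yuan [CY] have recently proved Bost's conjecture on tensor products of semi-stable bundles, from which Maculan's conjecture follows quickly. Their theorem does not cover other representations or other metrics, and there an error term is unavoidable.

In this paper we find that error term for the classical groups. It depends only on the weights of the action.

The lower bounds come from choosing a flag by means of Zhang's theorem on successive minima and degenerating along it. This method has precedents in Soulé [Sou], Zhang [Zha2], Ferretti [Fer] and, closest to us, Bost–Chen [BC], where the constant $\eta_n$ below bounds the defect in the tensor product problem. For symplectic and orthogonal groups we need flags whose graded pieces are controlled from both sides. We obtain them by alternating Korkine–Zolotarev steps in a bundle and in its dual.

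Optimality rests on twists of flag varieties that have no small points. For projective spaces such twists are known from the computation of Hermite's constant of $\overline{\mathbf Q}$ by Gaudron and Rémond [GR].

### 0.1. Structure of the paper

Section 1 contains the statements. Section 2 reduces the lower bounds to a choice of flag, which is made in Section 3. The bounds are proved in Section 4, and their optimality in Section 5.

### 0.2. Conventions

**0.2.1. Heights and slopes.** For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends the usual one on $\mathbf Q_v$, and $d_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$. Degrees and heights are computed with the weights $d_v$, so we may enlarge $K$ freely. We write $\mathbf P(F)$ for the space of lines in $F$.

Harder–Narasimhan (HN) filtrations commute with duality and with extension of scalars. A non-zero linear map $\varphi:A\to B$ of hermitian bundles satisfies the slope inequality
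$$\hat\mu_{\min}(A)\le\hat\mu_{\max}(B)+\sum_v d_v\log\|\varphi\|_v .$$

**0.2.2. Normalised heights.** For a geometrically integral $Y\subset\mathbf P(F)$ with Faltings height $h(Y)$, put
$$\hat h(Y)=\frac{h(Y)}{(\dim Y+1)\deg Y}.$$
If $F$ has rank $n$, then $\hat h(\mathbf P(F))=\eta_n-\hat\mu(F)$, where
$$\eta_n:=\frac12\sum_{k=2}^n\frac1k .$$

**0.2.3. Results used.**

* **(Z)** $\inf_{Y(\overline{\mathbf Q})}h\le\hat h(Y)$ [Zha1, Theorem 5.2]. In particular, the supremum of the degrees of the lines in $F_{\overline{\mathbf Q}}$ is at least $\hat\mu(F)-\eta_n$.
* **(B)** For a semi-positive ample $\overline L$ on a normal projective variety $X$, one has $\inf_X h_{\overline L}=\lim_D\hat\mu_{\min}(H^0(X,L^{\otimes D}))/D$, with supremum norms [Bal, Theorem 1.2].
* **(CY)** $\hat\mu_{\max}(A\otimes B)=\hat\mu_{\max}(A)+\hat\mu_{\max}(B)$ [CY].

**0.2.4. Groups.** Let $G$ be a pinned split reductive group over $\mathbf Z$, with maximal torus $T$, Borel subgroup $B$ and standard maximal compact subgroup $\mathbf U\subset G(\mathbf C)$. We denote by $\rho$ and $\rho^\vee$ the half-sums of the positive roots and coroots. Put $\mathbf U_v=G(\mathfrak o_v)$ at finite places and $\mathbf U_v=\mathbf U\cap G(K_v)$ at infinite ones.

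A *hermitian representation* is a hermitian vector bundle with a linear action of $G$ and $\mathbf U$-invariant norms. Its weight spaces are orthogonal at every place.

The *classical groups* are $\mathrm{SL}_n$, $\mathrm{Sp}_n$ ($n$ even) and $\mathrm{SO}_n$ ($n\ge3$). Each has a standard representation $\mathrm{St}=\mathbf Z^n$. For $\mathrm{SO}_n$ the quadratic form is $q=\sum x_jy_j$ or $q=z^2+\sum x_jy_j$. The standard basis is orthonormal, except that the vector with coordinate $z$ has squared norm $2$.

## 1. Statement of the main results

### 1.1. Height on the quotient

A *polarised $G$-scheme* $(\mathcal X,\overline{\mathcal L})$ is a flat projective $\mathfrak o_K$-scheme with an action of $G$ and an ample linearised line bundle whose metrics are continuous, semi-positive and $\mathbf U$-invariant. This is the setting of [Mac, §1.1] for a split group.

Let $h$ be the height on $\mathcal X$, let $\pi$ be the quotient map, and let $h_{\overline{\mathcal M}}$ be the height on the quotient, with infimum $h_{\min}(\mathcal X/\!\!/G)$. For a semi-stable point $P$ and a non-zero vector $x$ in the fibre $\mathcal L^\vee_P$, the Fundamental Formula [Mac, Theorem 1.6] reads
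$$h_{\overline{\mathcal M}}(\pi(P))=\sum_v d_v\inf_{g\in G(\mathbf C_v)}\log\|gx\|_v. \tag{1}$$
At almost all places the infimum is attained at $g=1$.

If $Q\in\mathcal X(\overline{\mathbf Q})$ is fixed by $T$, its *weight* $\chi_Q$ is the character by which $T$ acts on $\mathcal L_Q^\vee$.

### 1.2. Classical groups

For a classical group $G$, let $\eta(G)$ be the normalised height of the closed orbit in $\mathbf P(\mathrm{St})$. Explicitly,
$$\eta(\mathrm{SL}_n)=\eta(\mathrm{Sp}_n)=\eta_n,\qquad \eta(\mathrm{SO}_n)=\eta_{n-1}+\frac{M_n}{2(n-1)},$$
where $M_n=\frac1{n-2}+\frac1{n-4}+\cdots$, the sum running over positive denominators. See [CM] for the heights of quadrics.

Let $G=G_1\times\dots\times G_N$ be a product of classical groups and let $m\in\mathbf N^N$. A polarised $G$-scheme, or a representation, has *degree at most $m$* if its weights lie in the convex hull of the weights of $\bigotimes_i\mathrm{St}_i^{\otimes m_i}$. This always holds for some $m$.

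**Theorem 1.1.** *Let $(\mathcal X,\overline{\mathcal L})$ have degree at most $m$. For every semi-stable point $P$,*
$$h_{\overline{\mathcal M}}(\pi(P))\ \ge\ \inf_{\overline{G\cdot P}}h-\sum_i m_i\,\eta(G_i).$$
*In particular,*
$$h_{\min}(\mathcal X/\!\!/G)\ \ge\ \inf_{\mathcal X}h-\sum_i m_i\,\eta(G_i).$$
*For every $G$, every $m$ and every $\varepsilon>0$, there is a polarised $G$-scheme of degree at most $m$ for which the two sides of the last inequality differ by less than $\varepsilon$.*

A *tensor representation* is a tensor product of copies of the $\mathrm{St}_i$ and, for the factors of type $\mathrm{SL}$, of their duals. Such factors add nothing to the error.

**Theorem 1.2.** *Let $\mathcal T$ be a tensor representation and $\mathcal V$ a hermitian representation of degree at most $m$. Then*
$$h_{\min}\big(\mathbf P(\mathcal T\otimes\mathcal V)/\!\!/G\big)\ \ge\ -\hat\mu_{\max}(\mathcal V)-\sum_i m_i\,\eta(G_i).$$
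*None of the constants $\eta(G_i)$ can be replaced by a smaller one.*

### 1.3. Products of linear groups

Let $\mathcal E_1,\dots,\mathcal E_N$ be hermitian vector bundles of ranks $e_i$. Put $\mathcal S=\prod\mathrm{SL}(\mathcal E_i)$ and
$$\mathcal F=\bigotimes_i\operatorname{End}(\mathcal E_i)^{\otimes a_i}\otimes\mathcal E_i^{\otimes b_i}.$$
By [Mac, Theorem 1.9], twisting a homogeneous representation of weight $w$ by the $\mathcal E_i$ adds $-\sum w_i\hat\mu(\mathcal E_i)$ to $h_{\min}$. Theorem 1.2 therefore gives the inequality of Bost, Gasbarri and Zhang with an optimal error term.

**Corollary 1.3.** *Let $\mathcal V$ be a polynomial hermitian representation of $\prod\mathrm{GL}_{e_i}$, homogeneous of weight $m$, and let $\mathcal V_{\mathcal E}$ be its twist by the $\mathcal E_i$. Then*
$$h_{\min}\big(\mathbf P(\mathcal F\otimes\mathcal V_{\mathcal E})/\!\!/\mathcal S\big)\ge-\sum_i(b_i+m_i)\hat\mu(\mathcal E_i)-\hat\mu_{\max}(\mathcal V)-\sum_i m_i\eta_{e_i}.$$

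For trivial $\mathcal V$ this is the bound of [Mac, Conjecture 1.12] for $\mathcal F$. It passes to subrepresentations of $\mathcal F$ but not to quotients: the semi-stable vector $x_1x_2\in\operatorname{Sym}^2\mathbf Z^2$ has height $-\frac12\log2$. Accordingly, we read Maculan's theorem and conjecture in the form of [Mac, Theorem 4.2].

The conjectured bound can itself be improved.

**Theorem 1.4.** *Let $r$ be the maximum of $1$ and of the ratios $e_i/|b_i|$ over the indices with $a_i=0$ and $b_i\ne0$. Then*
$$h_{\min}(\mathbf P(\mathcal F)/\!\!/\mathcal S)\ \ge\ -\sum_i b_i\hat\mu(\mathcal E_i)+\tfrac12\log r.$$
*Equality holds if both of the following conditions are satisfied:*

1. *for each $i$, either $e_i\mid b_i$, or else $a_i=0$ and $e_i/|b_i|$ is an integer dividing $r$;*
2. *either $r=1$, or the sum of the $|b_i|$ over the indices with $e_i=r|b_i|$ is at least $2$.*

For example, if $\mathcal E$ has rank $n$ and $b\ge2$ divides $n$, then the lowest height on $\mathbf P(\mathcal E^{\otimes b})/\!\!/\mathrm{SL}(\mathcal E)$ is exactly $-b\hat\mu(\mathcal E)+\frac12\log(n/b)$.

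### 1.4. Arbitrary groups

Let $G$ be semi-simple and $\lambda$ a dominant weight. Let $c(\lambda)$ be the least constant such that
$$h_{\min}(\mathcal X/\!\!/G)\ge\inf_{\mathcal X}h-c(\lambda)$$
whenever the weights of $\mathcal X$ lie in the convex hull of the Weyl orbit of $\lambda$.

Take an irreducible hermitian representation $V$ over $\mathbf Z$ of highest weight $\lambda$, whose highest weight line is generated by a vector of norm $1$. Let $\eta(\lambda)$ be the normalised height of the closed orbit in $\mathbf P(V)$. Such heights are computed in [KK].

**Theorem 1.5.** *For every split reductive $G$ and every semi-stable point $P$ of a polarised $G$-scheme,*
$$h_{\overline{\mathcal M}}(\pi(P))\ \ge\ \inf_Q\Big(h(Q)+\tfrac12\langle\chi_Q,\rho^\vee\rangle\Big),$$
*where $Q$ runs over the $T$-fixed points of $\overline{G\cdot P}$. If $G$ is semi-simple, then*
$$\eta(\lambda)\le c(\lambda)\le\tfrac12\langle\lambda,\rho^\vee\rangle .$$

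One would like to have $c(\lambda)=\eta(\lambda)$ in all cases. Theorem 1.1 proves this for the multiples of the highest weight of $\mathrm{St}$. We have not been able to decide it for general weights or for exceptional groups.

The theorem (CY) is needed only for the factor $\mathcal T$ in Theorem 1.2 and for Theorem 1.4.

## 2. Twisting and degeneration

### 2.1. Twists

A *twist* is a family $g=(g_v)$ with $g_v\in G(K_v)$ and $g_v\in\mathbf U_v$ for almost all $v$. For $x\in\mathcal L_P^\vee\setminus\{0\}$ put
$$h_g(P)=\sum_v d_v\log\|g_vx\|_v.$$
Likewise, a hermitian representation $F$ gives a hermitian bundle $F_g$ with norms $y\mapsto\|g_vy\|_v$. For $\gamma\in G(\overline{\mathbf Q})$ we have $h_{g\gamma}(\gamma^{-1}P)=h_g(P)$.

**Lemma 2.1.** *For semi-stable $P$ one has $h_{\overline{\mathcal M}}(\pi(P))=\inf_g h_g(P)$, where $g$ runs over the twists defined over finite extensions of $K$.*

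*Proof.* The inequality $\le$ follows from (1). Conversely, only finitely many infima in (1) are not attained at $1$. Approximate each of them by an element of $G(\overline{K_v})$, and choose a finite Galois extension whose completions contain the coordinates of these elements. They define a twist over that extension. ∎

Write Iwasawa decompositions $g_v=k_vt_vu_v$, with $k_v\in\mathbf U_v$, $t_v\in T(K_v)$ and $u_v\in B(K_v)$ unipotent. Define a real cocharacter $H(g)$ by
$$\langle\chi,H(g)\rangle=\sum_v d_v\log|\chi(t_v)|_v .$$
The $k_v$ affect no norm, so we may always assume $g_v=t_vu_v$.

### 2.2. Passing to a fixed point

**Proposition 2.2.** *Let $P$ be semi-stable and let $\xi$ be a dominant real cocharacter. There is a $T$-fixed point $Q\in\overline{G\cdot P}$ such that, for every twist $g$,*
$$h_g(P)\ge h(Q)+\langle\chi_Q,H(g)+\xi\rangle .$$

*Proof.* Embed $\mathcal X$ by $\mathcal L^{\otimes D}$. Let $\Pi$ be $1/D$ times the convex hull of the weights occurring in $x^{\otimes D}$. Semi-stability gives $0\in\Pi$.

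Choose a general strictly dominant integral cocharacter $\nu$, with direction close to that of $\xi$ if $\xi\neq0$. It is minimised on $\Pi$ at a single vertex $\chi$, which also minimises $\xi$. Hence $\langle\chi,\xi\rangle\le0$. The limit
$$x_0=\lim_{z\to0}z^{-\langle\chi,\nu\rangle}\nu(z)x$$
is a non-zero vector above a $T$-fixed point $Q$ of weight $\chi$.

Fix a place $v$. Since $\nu(z)u_v\nu(z)^{-1}\to1$, the map
$$f(z)=z^{-\langle\chi,\nu\rangle}\nu(z)t_vu_vx$$
extends to $z=0$, with $f(0)=\chi(t_v)x_0$. By invariance of the norm, $\|f(z)\|_v=\|g_vx\|_v$ when $|z|_v=1$.

The maximum principle applies to $\|f\|_v$. At infinite places this is semi-positivity. At finite places $\|f\|_v^D$ is a maximum of absolute values of polynomials. Therefore
$$|\chi(t_v)|_v\,\|x_0\|_v\le\|g_vx\|_v.$$
Summing over $v$ gives $h_g(P)\ge h(Q)+\langle\chi,H(g)\rangle$, and we conclude by $\langle\chi,\xi\rangle\le0$. ∎

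It remains to choose $\gamma$ and $\xi$ so that $H(g\gamma)+\xi$ is small.

## 3. Choice of a flag

In this section all subspaces are defined over $\overline{\mathbf Q}$, and $\varepsilon>0$ is fixed.

### 3.1. Two-sided reduction

**Lemma 3.1.** *Let $W$ have rank at least $2$. Let $L\subset W$ be a line whose degree is within $\varepsilon$ of the supremum of the degrees of lines in $W$. Then*
$$\hat\mu_{\max}(W/L)\le\hat\mu_{\max}(W)+\tfrac14+\varepsilon .$$

*Proof.* Let $L\subset W'\subset W$, with $W'/L$ of rank $j\ge1$. By (Z), $\widehat{\deg}L\ge\hat\mu(W')-\eta_{j+1}-\varepsilon$. Thus
$$j\,\hat\mu(W'/L)=(j+1)\hat\mu(W')-\widehat{\deg}L\le j\,\hat\mu(W')+\eta_{j+1}+\varepsilon .$$
Finally, $\eta_{j+1}\le j/4$. ∎

**Lemma 3.2.** *Let $W$ be semi-stable of rank $r$ and slope $s$, with $|s|\le\frac14+\varepsilon$. Then $W$ has a complete flag whose graded lines have degrees of absolute value at most $\eta_r+\frac14+2\varepsilon$.*

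*Proof.* We use induction on $r$, the case $r=1$ being clear. The statement is invariant under duality, so we may assume $s\le0$.

Choose $L$ as in Lemma 3.1. Then $s-\eta_r-\varepsilon\le\widehat{\deg}L\le s$, so the degree of $L$ satisfies the bound. The HN slopes of $W/L$ lie in $[s,s+\frac14+\varepsilon]$. Since $s\le0$, they have absolute value at most $\frac14+\varepsilon$. The induction hypothesis therefore applies to each HN piece of $W/L$. ∎

### 3.2. Classical groups

We need two numerical facts. If $G$ is $\mathrm{Sp}_n$ or $\mathrm{SO}_n$, then
$$\eta_r+\tfrac14\le\eta(G)\qquad(1\le r\le n/2). \tag{2}$$
Indeed $\eta_{2r}-\eta_r\ge\frac14$, which settles every case but $G=\mathrm{SO}_{2r}$. In that case $M_{2r}\ge\frac12$ gives
$$\eta(G)-\eta_r\ge\frac{(r-1)+\frac12}{2(2r-1)}=\frac14 .$$

Secondly, $\eta(G)$ does not increase when $n$ is replaced by $n-2$. This is clear for $\mathrm{Sp}$. For $\mathrm{SO}$ the difference is at least
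$$\frac1{n-1}-\frac{M_{n-2}}{(n-1)(n-3)}\ge0.$$

Let $g$ be a twist with $g_v\in B(K_v)$ and let $\xi$ be dominant. For a representation $F$, let $F_a$ be the sum of the weight spaces with $\langle\chi,\xi\rangle=a$. Let $\operatorname{gr}_aF_g$ be the subquotient $F_{\ge a}/F_{>a}$ of $F_g$. In it, the norm of $y\in F_a$ is that of the $F_a$-component of $g_vy$. This construction commutes with tensor products and duals.

**Proposition 3.3.** *Let $G$ be classical and $g$ a twist. After replacing $g$ by $g\gamma$ for a suitable $\gamma\in G(\overline{\mathbf Q})$, there is a dominant $\xi$ such that:*

1. *$\langle\omega,H(g)+\xi\rangle\ge-\eta(G)-2\varepsilon$ for every weight $\omega$ of $\mathrm{St}$;*
2. *$\hat\mu_{\max}(\operatorname{gr}_a\mathrm{St}_g)\le a$ for all $a$, and the same holds for $\mathrm{St}^\vee$ if $G=\mathrm{SL}_n$.*

*Proof.* Put $E=\mathrm{St}_g$. The element $\gamma$ carries the standard flag to a flag in $E$. Its $j$-th graded line has degree $\delta_j=-\langle\omega_j,H(g\gamma)\rangle$, where $\omega_j$ is the weight of the $j$-th basis vector. We shall specify this flag and the numbers $s_j=\langle\omega_j,\xi\rangle$.

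*The linear case.* Let $s_1\ge\dots\ge s_n$ be the HN slopes of $E$. Their sum is $0$. Every flag refining the HN filtration satisfies condition 2.

In an HN piece of slope $s$, every non-zero subspace has slope at most $s$. By (Z) applied to its dual, such a subspace has a rank one quotient of degree at most $s+\eta_n+\varepsilon$. Taking kernels repeatedly gives a flag with $\delta_j\le s_j+\eta_n+\varepsilon$. This is condition 1.

*The symplectic and orthogonal cases.* By the Iwasawa decomposition, any isotropic $W\subset E$ is in standard position at each place. So $E/W^\perp$ is isometric to $W^\vee$, and $W^\perp/W$ is a twisted standard representation of the same type and of smaller rank.

Let $W$ be the step of the HN filtration formed by the positive slopes. The bilinear form induces a map $W\to W^\vee$ of norm at most $1$ at every place. This map vanishes by the slope inequality, so $W$ is isotropic. Moreover $E_0=W^\perp/W$ is contained in $E/W$, so $\hat\mu_{\max}(E_0)\le0$.

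Let the $s_j$, for $j\le n/2$, be the HN slopes of $W$ followed by zeros. Any maximal isotropic flag refining the HN filtration of $W$ satisfies condition 2. For condition 1 we need
$$|\delta_j-s_j|\le\eta(G)+2\varepsilon .$$
Inside $W$ this follows from Lemma 3.2 and (2), after rescaling each HN piece to slope $0$.

It remains to find a maximal isotropic flag of $E_0$ whose graded degrees have absolute value at most $\eta(G)+2\varepsilon$. We argue by induction on the rank, using only that $\hat\mu_{\max}(E_0)\le0$. There is nothing to do in rank at most $1$. In an orthogonal plane the two isotropic lines have opposite degrees, so both degrees vanish.

In the other cases the variety of isotropic lines is the closed orbit of a classical group $G_0$. Its Chow form is $G_0$-invariant, so twisting does not change its height [BGS, §4.3]. Choose an isotropic line $L$ whose degree is within $\varepsilon$ of the supremum over isotropic lines. By (Z),
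$$-\eta(G)-\varepsilon\le-\eta(G_0)-\varepsilon\le\widehat{\deg}L\le0 .$$

Let $W'/L$ be the positive part of the HN filtration of $L^\perp/L$. Then $W'$ is isotropic, so all its lines are isotropic. If $W'\ne L$, Lemma 3.1 thus applies to $L\subset W'$ and puts the HN slopes of $W'/L$ in $(0,\frac14+\varepsilon]$. Lemma 3.2 and (2) then give suitable flags in the HN pieces of $W'/L$. Finally $\hat\mu_{\max}(W'^\perp/W')\le0$, and the induction hypothesis completes the flag.

For $\mathrm{SO}_{2r}$ the resulting Lagrangian may lie outside the orbit of the standard one. In that case we replace it by the other Lagrangian containing the same subspace of dimension $r-1$, and we change the sign of $s_r$. Then $\xi$ is still dominant and defines the same filtration, while $\delta_r$ changes sign. Both conditions are preserved. ∎

### 3.3. Arbitrary groups

The following is Hermite's reduction, carried out over $\overline{\mathbf Q}$.

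**Proposition 3.4.** *For any $G$ and any twist $g$, there is $\gamma\in G(\overline{\mathbf Q})$ such that $\langle\alpha,H(g\gamma)\rangle\le\frac12+\varepsilon$ for every simple root $\alpha$.*

*Proof.* The function $\gamma\mapsto\langle2\rho,H(g\gamma)\rangle$ is a height on the flag variety for an ample line bundle, so it is bounded below. After translating $g$, we may assume that $\gamma=1$ is within $\varepsilon$ of the infimum. We may also assume that $g_v=t_vu_v$ for all $v$, with $g_v=1$ for almost all $v$.

Let $\varphi:\mathrm{SL}_2\to G$ correspond to $\alpha$. Enlarge $K$ so that each $\alpha(t_v)$ is a square. We can then write
$$g_v=t'_v\,\varphi(g'_v)\,u'_v,$$
where $t'_v\in\ker\alpha$, the matrix $g'_v$ is upper triangular, and $u'_v$ lies in the unipotent radical of the parabolic subgroup generated by $B$ and $\varphi(\mathrm{SL}_2)$.

The group $\varphi(\mathrm{SL}_2)$ commutes with $t'_v$ and normalises this radical. Let $e$ be the first basis vector of $\mathbf Z^2$. For $\delta\in\mathrm{SL}_2(\overline{\mathbf Q})$ we get
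$$H(g\varphi(\delta))-H(g)=\big(h_{g'}(\delta e)-h_{g'}(e)\big)\alpha^\vee,\qquad \langle\alpha,H(g)\rangle=2h_{g'}(e).$$
Pair the first identity with $2\rho$. By near-minimality and (Z),
$$2h_{g'}(e)\le2\inf_\delta h_{g'}(\delta e)+\varepsilon\le2\eta_2+\varepsilon=\tfrac12+\varepsilon .\qquad∎$$

## 4. Proof of the lower bounds

By Lemma 2.1 it suffices to bound $h_g(P)$ for each twist $g$, and we may replace $(g,P)$ by $(g\gamma,\gamma^{-1}P)$.

### 4.1. Polarised schemes

For Theorem 1.1, apply Proposition 3.3 to each factor of $G$. Every $\chi$ in the convex hull of the weights of $\bigotimes\mathrm{St}_i^{\otimes m_i}$ then satisfies
$$\langle\chi,H(g)+\xi\rangle\ge-\sum_i m_i\big(\eta(G_i)+2\varepsilon\big). \tag{3}$$
Proposition 2.2 gives the stated bound as $\varepsilon\to0$.

For Theorem 1.5, choose $\gamma$ by Proposition 3.4. Then $\xi=(\frac12+\varepsilon)\rho^\vee-H(g)$ is dominant, and Proposition 2.2 gives the first inequality, because there are finitely many weights $\chi_Q$. The minimum of $\rho^\vee$ on the Weyl orbit of $\lambda$ is $-\langle\lambda,\rho^\vee\rangle$. Hence $c(\lambda)\le\frac12\langle\lambda,\rho^\vee\rangle$.

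### 4.2. Representations

We prove the inequality of Theorem 1.2. Take $g$ and $\xi$ as in (3). Condition 2 of Proposition 3.3 and (CY) give, for every tensor representation,
$$\hat\mu_{\max}(\operatorname{gr}_a\mathcal T_g)\le a. \tag{4}$$

Decompose a semi-stable vector as $x=\sum x_{a,\chi}$, with $x_{a,\chi}\in\mathcal T_a\otimes\mathcal V_\chi$. Among the non-zero components, consider those for which $a+\langle\chi,\xi\rangle$ is least. By semi-stability this least value is at most $0$. Among them choose one with $\langle\chi,\rho^\vee\rangle$ least.

No other non-zero component $x_{a',\chi'}$ has both $a'\le a$ and $\chi'\le\chi$ in the dominance order. Since $g_v\in B(K_v)$, the $(a,\chi)$-component of $g_vx$ is therefore that of $g_vx_{a,\chi}$.

By orthogonality, $h_g(x)$ is at least the height of $x_{a,\chi}$ in $\operatorname{gr}_a\mathcal T_g\otimes\mathcal V_\chi$, plus $\langle\chi,H(g)\rangle$. By (4) and (CY),
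$$h_g(x)\ge-a-\hat\mu_{\max}(\mathcal V)+\langle\chi,H(g)\rangle\ge-\hat\mu_{\max}(\mathcal V)+\langle\chi,H(g)+\xi\rangle .$$
Now apply (3).

### 4.3. Proof of Theorem 1.4

By [Mac, Theorem 1.9] we may take the $\mathcal E_i$ trivial. If $r=1$, the inequality is a case of Theorem 1.2. Otherwise fix $i$ with $a_i=0$ and $r=e_i/|b_i|$. Separate one of the $|b_i|$ corresponding tensor slots, so that $\mathcal F=\mathcal T'\otimes\mathcal T''$ with $\mathcal T'$ of rank $e_i$. View a semi-stable $x$ as a linear map $\mathcal T''^\vee\to\mathcal T'$.

*First step.* For every twist $g$,
$$\sum_v d_v\log\|g_vx\|_{v,\mathrm{op}}\ge0. \tag{5}$$
Indeed, translate $(g,x)$ and choose $\xi$ as in §4.2. Take a non-zero component $x_{a,a'}\in\mathcal T'_a\otimes\mathcal T''_{a'}$ with $a+a'$ least, so that $a+a'\le0$. It defines a non-zero map
$$(\operatorname{gr}_{a'}\mathcal T''_g)^\vee\to\operatorname{gr}_a\mathcal T'_g$$
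whose norm at $v$ is at most $\|g_vx\|_{v,\mathrm{op}}$. The slope inequality and (4) give (5).

*Second step.* Without changing $\pi(x)$, we may assume that the orbit of the vector $x$ is closed. In Lemma 2.1 we can then take $y=g_vx$ of minimal norm in its orbit at each infinite place.

For $1\le j\le|b_i|$, let $y_j$ be $y$ viewed as a map into the $j$-th slot. Minimality under $\mathrm{SL}_{e_i}(\mathbf C)$ implies that $\sum_jy_jy_j^*$ is scalar. Its trace is $|b_i|\,\|y\|^2$ and its summands are positive. Hence $\|y\|^2_{\mathrm{op}}\le\|y\|^2/r$.

At finite places the two norms coincide. So (5) gives $h_g(x)\ge\frac12\log r$, which proves the inequality.

*Equality.* If $e_i\mid b_i$, put $r_i=1$ and let $x_{i,0}$ be a monomial of weight zero in the $i$-th factor of $\mathcal F$. Otherwise put $r_i=e_i/|b_i|$. Divide the basis of $\mathcal E_i$, or of its dual if $b_i<0$, into $r_i$ blocks of size $|b_i|$. For $l\in\mathbf Z/r_i$, let $x_{i,l}$ be the tensor product of the vectors in the $l$-th block. Set
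$$x=\sum_{l=1}^r\bigotimes_i x_{i,\,l\bmod r_i}.$$

The weights of the summands add up to zero, and any two summands differ in at least two slots. Thus $\langle Ax,x\rangle=0$ for all $A\in\operatorname{Lie}\mathcal S(\mathbf C)$. By Kempf–Ness [KN], $x$ is semi-stable. Its height is $\frac12\log r$, which proves equality. ∎

## 5. Optimality

In this section $G$ is semi-simple.

### 5.1. Twists without small points

**Lemma 5.1.** *Let $F$ be an absolutely irreducible hermitian representation over $\mathbf Z$. Then $F_g$ is semi-stable for some twist $g$.*

*Proof.* Let $Z$ be the union of the Grassmannians of proper non-zero subspaces of $F_{\mathbf C}$. We may assume that $Z$ is not empty. Put $M=\dim Z$ and $\nu=2\rho^\vee$. On the exterior powers of $F$, let $p$ be the projection onto the positive weights of $\nu$, and let $A$ bound the absolute values of all weights of $\nu$. Fix a prime $\ell>M(1+A)$.

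By irreducibility, the Plücker vector $w$ of a point of $Z$ is not fixed by $G$. So $u\mapsto p(uw)$ does not vanish identically on $G$. Counting dimensions, for general $u_1,\dots,u_\ell\in G(\mathbf R)$ no such $w$ satisfies $p(u_jw)=0$ for more than $M$ indices $j$.

By compactness of $Z$, there is $\delta>0$ such that every unit Plücker vector $w$ satisfies $\|p(u_jw)\|\ge\delta$ for at least $\ell-M$ indices. Put $g_j=\nu(e^t)u_j$ with $t>0$. Uniformly on $Z$,
$$\sum_{j=1}^\ell\log\|g_jw\|\ge(\ell-M-MA)\,t-O(1).$$
The degrees of the subspaces of $F_{\mathbf Q}$ are bounded above. We can therefore fix $t$ so that every proper non-zero rational subspace $W$ satisfies
$$\widehat{\deg}W-\frac1\ell\sum_j\log\|g_jw\|<\hat\mu(F)\dim W. \tag{6}$$

For a totally real field $K$ of degree $\ell$, let $g$ be the twist equal to $g_1,\dots,g_\ell$ at the infinite places and to $1$ elsewhere. Then $\hat\mu(F_g)=\hat\mu(F)$.

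A subspace destabilising $F_g$ has untwisted height bounded independently of $K$. By Northcott's theorem it belongs to a finite list that does not depend on $K$. There are infinitely many totally real fields of degree $\ell$, so we can choose $K$ different from all fields of definition occurring in this list.

Since $\ell$ is prime, a destabilising subspace over $K$ is then rational. Its degree in $F_g$ is the left-hand side of (6), which is a contradiction. ∎

**Proposition 5.2.** *Let $Y$ be the closed orbit in the projective space of an irreducible hermitian representation over $\mathbf Z$. For every $\varepsilon>0$ there is a twist $g$ such that $h_g\ge\hat h(Y)-\varepsilon$ on $Y(\overline{\mathbf Q})$.*

*Proof.* Let $F$ be the lattice of sections of $\mathcal O(D)$ on the closure of $Y$ over $\mathbf Z$. Give it the $L^2$-norm for the $\mathbf U$-invariant probability measure. It is irreducible by Borel–Weil, and the arithmetic Hilbert–Samuel theorem [Zha1] gives $\hat\mu(F)=D\hat h(Y)+o(D)$.

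Choose $g$ with $F_g$ semi-stable. Since $\mathbf U$ is transitive on $Y(\mathbf C)$, evaluation at a point has norm $\sqrt{\operatorname{rk}F}$ at infinite places. At finite places its norm is at most $1$. The slope inequality gives
$$D\,h_g(y)\ge\hat\mu(F)-\tfrac12\log\operatorname{rk}F$$
for all $y\in Y(\overline{\mathbf Q})$. It suffices to take $D$ large. ∎

### 5.2. An extremal compactification of the group

Let $V$ be as in §1.4. Let $C\subset V$ and $C^\vee\subset V^\vee$ be the cones over the closed orbits. The opposition involution of the pinned group shows that both orbits have normalised height $\eta(\lambda)$. By Proposition 5.2, choose $g$ such that $h_g\ge\eta(\lambda)-\varepsilon$ on $\mathbf P(C^\vee)$.

Let $G$ act on $\operatorname{Hom}(V_g,V)$ through the target. At each place use the operator norm $A\mapsto\|Ag_v^{-1}\|_{v,\mathrm{op}}$. At finite places this is the norm of the lattice. At infinite places it defines a continuous, semi-positive, $\mathbf U$-invariant metric on $\mathcal O(1)$.

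Let $\mathcal X$ be the normalisation of the closure of the orbit of $P=[\mathrm{id}]$, and let $\overline{\mathcal L}$ be the pull-back of $\mathcal O(1)$. The weights of $\mathcal X$ are weights of $V$. The determinant shows that $P$ is semi-stable, and
$$h_{\overline{\mathcal M}}(\pi(P))\le h_g(P)=0. \tag{7}$$

We claim that
$$\inf_{\mathcal X}h\ge\eta(\lambda)-\varepsilon. \tag{8}$$
Let $[A]$ be a point of the orbit closure. The conditions $A(C)\subset C$ and $A^\vee(C^\vee)\subset C^\vee$ hold on the orbit, hence also for $A$. Since $C$ spans $V$, there is $y\in C$ with $Ay\ne0$.

The closure of $T\cdot[Ay]$ contains a $T$-fixed point of $\mathbf P(C)$, which is an extreme weight line. So $f(Ay)\ne0$ for some extreme weight vector $f\in C^\vee$, and we can take $f$ of norm $1$ at every place. Then $f\circ A$ is a non-zero vector of $C^\vee$, and
$$\|Ag_v^{-1}\|_{v,\mathrm{op}}\ge\|f\circ A\circ g_v^{-1}\|_v=\|g_v\cdot(f\circ A)\|_v .$$
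Summing over $v$ gives $h([A])\ge h_g(f\circ A)\ge\eta(\lambda)-\varepsilon$. This proves (8).

Inequalities (7) and (8) give $c(\lambda)\ge\eta(\lambda)$, which completes Theorem 1.5.

For Theorem 1.1, carry out the construction for each $G_i$ with $V=\mathrm{St}_i$. Take the product of the resulting schemes over the indices with $m_i>0$, polarised by $\boxtimes\,\overline{\mathcal L}_i^{\otimes m_i}$. It has degree at most $m$ and satisfies
$$h_{\min}\le0,\qquad \inf h\ge\sum_i m_i\big(\eta(G_i)-\varepsilon\big).$$
As $\varepsilon$ is arbitrary, Theorem 1.1 is proved. ∎

### 5.3. End of the proof of Theorem 1.2

Fix $i$, and let $(\mathcal X,\overline{\mathcal L})$ be constructed as above from $\mathrm{St}_i$, with the other factors of $G$ acting trivially. Put $R_D=H^0(\mathcal X,\mathcal L^{\otimes D})$. The John ellipsoid provides $\mathbf U$-invariant hermitian norms on $R_D$ with
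$$\|s\|_{\sup}\le\|s\|\le\sqrt{2\operatorname{rk}R_D}\;\|s\|_{\sup}.$$
At finite places the lattice norm dominates the supremum norm. By normality the two differ at finitely many places only, and by factors bounded independently of $D$.

Put $\mathcal V=R_D^\vee$. By (B) and (8), for large $D$,
$$-\hat\mu_{\max}(\mathcal V)=\hat\mu_{\min}(R_D)\ge D\big(\eta(G_i)-2\varepsilon\big).$$

Each weight of $\mathcal V$ occurs in the evaluation functional at some point of $\mathcal X$. The vertices of the weight polytope of that functional are $D$ times weights of $\mathcal X$. So $\mathcal V$ has degree at most $D$ for $G_i$ and degree $0$ for the other factors.

Evaluation at $P$ defines a semi-stable point of $\mathbf P(\mathcal V)$, whose twisted height is at most $Dh_g(P)=0$. Consequently
$$h_{\min}(\mathbf P(\mathcal V)/\!\!/G)\le0\le-\hat\mu_{\max}(\mathcal V)-D\big(\eta(G_i)-2\varepsilon\big),$$
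and $\eta(G_i)$ cannot be lowered. ∎
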